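\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Lk}{Lk}
\newcommand{\hl}{\widehat{\lambda}}
\newcommand{\tG}{\widetilde{G}}

\title{Basis graphs of connected matroids are recognized at radius two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chalopin, Chepoi, and Osajda proved that a graph with simply connected triangle-square complex is the basis graph of a matroid if all its balls of radius $3$ occur in basis graphs. We show that radius $2$ suffices when the link of some vertex has at most two components, which includes the case of connected matroids. Both numbers are optimal. For any number of components, and with no finiteness assumption, we give local conditions that are necessary and sufficient for the universal cover to be a basis graph. No form of the positioning condition is among them. The same results hold for even $\Delta$--matroids. We also prove Maurer's Conjecture~3, which is false in general, for a class of links containing those of all connected paving matroids.
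\end{abstract}

\maketitle

\section{Introduction}

A \emph{matroid} is a nonempty family of sets, called \emph{bases}, such that for any bases $A,B$ and any $a\in A\setminus B$, the set $(A\setminus\{a\})\cup\{b\}$ is a base for some $b\in B\setminus A$. We allow an infinite ground set, provided that any two bases differ in finitely many elements. The usual matroids will be called \emph{finite}. The \emph{basis graph} has the bases as vertices, with $A$ and $B$ adjacent when $|A\Delta B|=2$.

Maurer \cite{Mau} characterized the basis graphs of finite matroids among connected graphs by three properties. The \emph{interval condition} says that two vertices at distance $2$ and their common neighbors induce a square, a pyramid, or an octahedron. The \emph{link condition} says that the \emph{link} of a vertex, that is, the graph induced by its neighbors, is the line graph of a finite bipartite graph. The \emph{positioning condition} says that $d(v,u_1)+d(v,u_3)=d(v,u_2)+d(v,u_4)$ for every vertex $v$ and every square $u_1u_2u_3u_4$. Only the last property is global. Conjecture~3 of \cite{Mau} proposed to replace it by the simple connectivity of the \emph{triangle-square complex} $X(G)$, obtained by filling all triangles and squares of $G$. The conjecture was disproved by Donald, Holzmann, and Tobey \cite{DHT}.

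Chalopin, Chepoi, and Osajda repaired it by keeping the \emph{local positioning condition}, which is the case $d(v,u_1)=d(v,u_3)=2$ of the equality above. By their main result \cite[Theorem~2]{CCO}, $G$ is the basis graph of a finite matroid if and only if $X(G)$ is simply connected, $G$ satisfies the interval and local positioning conditions, and some vertex has finite degree. Equivalently, $X(G)$ is simply connected and all balls of radius $3$ of $G$ occur in such basis graphs. To our knowledge this is the best local characterization so far. It underlies, for instance, the recent radius-$3$ recognition protocol of \cite{CCK}.

Our first result lowers the radius and removes the positioning condition altogether. It uses two graphs that Maurer excluded as induced subgraphs of basis graphs. A \emph{propeller} consists of three triangles on a common edge. A \emph{half open book} is a triangular prism with one edge of a triangle deleted. Isomorphisms of balls are understood to preserve the centers.

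\begin{theorem}\label{t:two}
Let $G$ be a connected graph in which the link of some vertex has at most two connected components. The following are equivalent:
\begin{enumerate}[(i)]
\item $G$ is the basis graph of a matroid;
\item $X(G)$ is simply connected and each ball of radius $2$ of $G$ is isomorphic to a ball of radius $2$ of a basis graph;
\item $X(G)$ is simply connected, and $G$ satisfies the interval condition and has no induced propeller or half open book.
\end{enumerate}
\end{theorem}

In the basis graph of a finite matroid, the components of a link correspond to the connected components of the matroid other than loops and coloops; cf.\ \cite[Section~4.3]{Oxl}. Thus Theorem~\ref{t:two} covers all connected matroids. For three components it fails, as we show by an example on $108$ vertices. This determines the optimal radius in every case.

\begin{corollary}\label{c:radius}
For $k\ge1$, consider the graphs $G$ such that $X(G)$ is simply connected and all links have $k$ components. Let $r(k)$ be the least $r$ such that every such graph whose balls of radius $r$ occur in basis graphs is a basis graph. Then $r(1)=r(2)=2$, and $r(k)=3$ for $k\ge3$.
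\end{corollary}

We also identify exactly what has to be checked at distance $3$. A graph satisfies the \emph{cube condition} if, whenever $x,y,w$ lie in three different components of the link of $v$, the edges $vx,vy,vw$ belong to a (not necessarily induced) $3$--cube.

\begin{theorem}\label{t:main}
For a connected graph $G$ the following are equivalent:
\begin{enumerate}[(i)]
\item the $1$--skeleton of the universal cover of $X(G)$ is the basis graph of a matroid;
\item $G$ is the quotient of a basis graph by a group of automorphisms whose nontrivial elements move every vertex by distance at least $5$;
\item $G$ satisfies the interval and cube conditions and has no induced propeller or half open book.
\end{enumerate}
In particular, $G$ is a basis graph if and only if it satisfies (iii) and $X(G)$ is simply connected. If $G$ has a vertex of finite degree, the matroid can be taken finite.
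\end{theorem}

The interval and local positioning conditions imply (iii), but not conversely (Remark~\ref{r:compare}). So Theorem~\ref{t:main} contains the main theorem of \cite{CCO}, frees it from the finiteness assumption, and replaces the sufficient condition of \cite[Corollary~1]{CCO} by a necessary and sufficient one.

By Theorem~\ref{t:two}, half open books are the only obstacle to Maurer's conjecture when the links are connected. Our last result removes this obstacle for a large class of links. Let $E_6$ be the tree obtained by attaching a leaf to the middle vertex of a path on five vertices.

\begin{theorem}\label{t:maurer}
Let $G$ be a connected graph satisfying the interval condition. Suppose that every link is the line graph of a connected bipartite graph with no induced $E_6$. Then $G$ has no induced half open book. Hence $G$ is a basis graph if and only if $X(G)$ is simply connected.
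\end{theorem}

In the fundamental graph of a base $B$ of a paving matroid, each element outside $B$ is adjacent to all but at most one element of $B$. In $E_6$, each side has a vertex with two non-neighbors on the other side. Thus Theorem~\ref{t:maurer} applies to the links of all connected paving matroids, which are conjecturally almost all matroids \cite{MNWW}. We do not know whether the hypothesis on $E_6$ can be dropped. Connectivity cannot, even if only two components are allowed (Section~\ref{s:ex}).

Two regular cases of our results are classical. Blokhuis and Brouwer \cite{BB} showed that locally grid graphs in which vertices at distance $2$ have four common neighbors are Johnson graphs or their quotients. Triangle-free graphs with the interval condition are known as rectagraphs, and our cube condition is modeled on the criterion for them to be covered by hypercubes \cite[Section~4.3B]{BCN}.

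Like Maurer, we label vertices by sets. Instead of building the labeling or the cover sphere by sphere as in \cite{Mau,CCO}, we continue a labeling of a unit ball along walks. The main point is that continuation around a square is forced to be trivial unless three components of a link are involved.

\medskip\noindent
{\bf Article's structure.} Section~\ref{s:prel} collects facts about squares and covers. Theorems~\ref{t:two} and~\ref{t:main} are proved in Section~\ref{s:main}, and Theorem~\ref{t:maurer} in Section~\ref{s:maurer}. Section~\ref{s:ex} contains the examples, the proof of Corollary~\ref{c:radius}, and the version for even $\Delta$--matroids.

\section{Preliminaries}\label{s:prel}

\subsection{Graphs}
Graphs are simple and may be infinite, and $G$ is always connected. We write $\sim$ for adjacency, $N(v)$ for the set of neighbors of $v$, $B_r(v)$ for the ball of radius $r$, and $\Lk(v)$ for the link. The distance in $\Lk(v)$ is denoted by $\delta_v$; it is $\infty$ between different components. A \emph{square} is an induced $4$--cycle. Propellers and half open books are always induced. The common edge of the triangles of a propeller is its \emph{shaft}, and the other three vertices are its \emph{tips}.

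We mostly use the interval condition through two consequences:
\begin{enumerate}
\item[(I1)] any two vertices at distance $2$ are opposite in a square;
\item[(I2)] if $xpyq$ is a square, then every other common neighbor of $x,y$ is adjacent to $p$ and $q$.
\end{enumerate}
Call $G$ \emph{admissible} if it satisfies (I1) and (I2) and has no propeller or half open book.

By (I2), for non-adjacent $p,q\in N(v)$ there is at most one square $vpzq$. If there is one, we say that $p*_vq$ \emph{exists} and put $p*_vq=z$. We omit the subscript when it is $v$.

\begin{lemma}\label{l:sq}
Let $G$ satisfy (I1) and (I2), and let $u,p,q\in N(v)$ be distinct.
\begin{enumerate}[(a)]
\item If $p\nsim q$, then $p*q$ exists unless $p,q$ have two non-adjacent common neighbors in $\Lk(v)$.
\item If $p*q$ exists, then $u\sim p*q$ if and only if $u\sim p$ and $u\sim q$.
\item If $\delta_v(p,q)\ge3$, then the common neighbors of $p,q$ are $v$ and $p*q$.
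\item If $u*p$ and $u*q$ exist, they are distinct. The vertices $v,p,q,u,u*p,u*q$ induce a half open book if and only if exactly one of $p\sim q$ and $u*p\sim u*q$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take a square $prqr'$. If $v\notin\{r,r'\}$, then $r,r'\in N(v)$ by (I2). Part (b) is (I2) for the two diagonals of the square on $v,p,q$. In (c), $p*q$ exists by (a), and a third common neighbor would lie in $\Lk(v)$. Finally, (d) holds because $q\nsim u*p$ and $p\nsim u*q$ by (b).
\end{proof}

The next lemma is \cite[Theorem~4]{CCO} without the assumption of finite degree.

\begin{lemma}\label{l:link}
If $G$ is admissible and satisfies the interval condition, then every link is the line graph of a bipartite graph.
\end{lemma}

\begin{proof}
The common neighbors of two adjacent vertices contain no induced path on three vertices, by the interval condition. They contain no three independent vertices, since there is no propeller. So in $\Lk(v)$ every edge lies in one maximal clique and every vertex lies in at most two. Let $H$ have these cliques as vertices. Turn each $x\in N(v)$ into an edge joining the cliques containing it, with a new end of degree one if there is only one such clique. Then $H$ is triangle-free and its line graph is $\Lk(v)$. An odd cycle of $H$ would give an induced wheel with odd rim of length at least $5$. By \cite[Proposition~3.1]{CCO}, a graph with the interval condition and no propeller or half open book has no such wheel.
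\end{proof}

\subsection{Triangle-square complexes}

\begin{lemma}\label{l:cover}
Let $\tG$ be the $1$--skeleton of a connected cover of $X(G)$. Then this cover is $X(\tG)$, and distinct vertices of a fiber are at distance at least $5$. The projection maps links and $2$--intervals isomorphically onto links and $2$--intervals. Moreover, $G$ is admissible if and only if $\tG$ is, and the same holds for the interval condition and for the cube condition.
\end{lemma}

\begin{proof}
Closed walks of length at most $4$ in $G$ are null-homotopic, so they lift to closed walks. Consider two distinct vertices of $\tG$. If their distance is at most $4$, their images are distinct. If it is at most $3$, they are adjacent exactly when their images are. If it is $2$, their common neighbors correspond bijectively to those of their images. In particular, an induced subgraph of diameter at most $3$ projects isomorphically onto an induced subgraph. Conversely, triangles, squares, unit balls, $2$--intervals, propellers, half open books, and cubes of $G$ lift to $\tG$, since their fundamental groups are normally generated by cycles of length at most $4$. All assertions follow.
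\end{proof}

\subsection{Basis graphs}\label{s:known}
Basis graphs of finite matroids satisfy the interval and positioning conditions, and their triangle-square complexes are simply connected \cite[Theorems~2.1 and~5.1]{Mau}. The same is true for all matroids. Indeed, fix a base $B$ and a finite set $F$. The bases $A$ with $A\Delta B\subseteq F$ induce a convex subgraph, which is the basis graph of a finite matroid, and every finite set of bases lies in such a subgraph. Also, the link of $B$ is the line graph of the graph whose edges are the pairs $A\Delta B$ with $A\sim B$. Line graphs have no claws, so basis graphs have no propellers.

\section{Proofs of Theorems \ref{t:two} and \ref{t:main}}\label{s:main}

Until Subsection~\ref{s:end}, the graph $G$ is admissible.

\subsection{Charts and their continuation}
Fix a set $E$. We write $+$ for the symmetric difference of finite subsets of $E$, and abbreviate $\{a,b\}$ to $ab$. A \emph{chart} at $v$ is a map $\lambda$ from $B_1(v)$ to finite subsets of $E$ such that
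\[
|\lambda(x)+\lambda(y)|=2d(x,y)\qquad\text{for all }x,y\in B_1(v).
\]
The pair $\lambda(v)+\lambda(x)$ is the \emph{direction} of $x\in N(v)$. The directions are the edges of a graph $H(\lambda)$ on $E$, whose line graph is $\Lk(v)$. Conversely, if $\Lk(v)$ is the line graph of a graph on $E$, then there is a chart at $v$. Adding a constant to a chart commutes with all constructions below, so in the proofs we assume $\lambda(v)=\emptyset$.

A map \emph{balances} a square if its four values have sum $\emptyset$. A chart at $v$ balances every square in $B_1(v)$, since the directions of its vertices form a $4$--cycle. Extend $\lambda$ to $B_2(v)$ by
\[
\hl(z)=\lambda(v)+\lambda(p)+\lambda(q),\qquad\text{where $vpzq$ is a square.}
\]
Such a square exists by (I1). If $vp'zq'$ is another one, then $pp'qq'$ is a square by (I2), so $\hl$ is well defined. With $\lambda(v)=\emptyset$, the set $\hl(z)=\lambda(p)\cup\lambda(q)$ has four elements, and Lemma~\ref{l:sq}(b) gives
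\begin{equation}\label{e:inc}
t\sim z\iff\lambda(t)\subset\hl(z)\qquad\text{for }t\in N(v),\ d(v,z)=2.
\end{equation}
The map $\hl$ is injective: if $\hl(z')=\hl(z)$, then $z'\sim p,q$ by \eqref{e:inc}, so $z'=p*q=z$.

\begin{lemma}\label{l:cont}
For $u\sim v$, the restriction $\lambda^u$ of $\hl$ to $B_1(u)$ is a chart at $u$.
\end{lemma}

\begin{proof}
Let $\lambda(u)=ab$. The values of $\hl$ on $N(u)$ are distinct, and each differs from $ab$ by a pair. It remains to show that distinct $y,z\in N(u)$ are adjacent exactly when $|\hl(y)+\hl(z)|=2$. If one of them lies in $B_1(v)$, this follows from the definition of a chart and \eqref{e:inc}. Otherwise $\hl(y)=ab\cup P$ and $\hl(z)=ab\cup Q$ for distinct pairs $P,Q$. We must show that $y\sim z$ if and only if $P$ meets $Q$.

If $P=\lambda(p)$ and $Q=\lambda(q)$ are both directions, then $y=u*p$ and $z=u*q$, and Lemma~\ref{l:sq}(d) applies. So suppose that $P=cd$ is not a direction. Then $y=p*p'$ with, say, $\lambda(p)=ac$ and $\lambda(p')=bd$. If $P\cap Q=\emptyset$, then $z\nsim p,p'$, and $z\sim y$ would give a propeller with shaft $uy$ and tips $p,p',z$. If $P$ meets $Q$, say in $c$, then $z\sim p$, and $z\nsim y$ would give a propeller with shaft $up$ and tips $v,y,z$.
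\end{proof}

We call $\lambda^u$ the \emph{continuation} of $\lambda$ to $u$, and write $\lambda^{uw}=(\lambda^u)^w$. In this way charts are continued along walks.

\begin{lemma}\label{l:bal}
The map $\hl$ balances every square with two consecutive vertices in $B_1(v)$.
\end{lemma}

\begin{proof}
We know this for squares containing $v$ or contained in $N(v)$. By (I2), any other such square has the form $uwzy$ with $u,w\in N(v)$ and $d(v,y)=d(v,z)=2$. Write $\lambda(u)=ab$, $\lambda(w)=ac$, and $\hl(y)=ab\cup P$. As $w\nsim y$, we have $c\notin P$. We need $\hl(z)=ac\cup P$.

If $P=\lambda(p)$ is a direction, then $p=y*_uv$ and $z=y*_uw$. Since $v\sim w$, Lemma~\ref{l:sq}(d) gives $p\sim z$, and we are done by \eqref{e:inc}.

Otherwise we may write $P=de$ with $ad=\lambda(p)$ a direction. Then $p\sim w,y$, so $p\sim z$ by (I2). Thus $\hl(z)$ contains $a,c,d$. By Lemma~\ref{l:cont} applied to $p$, it shares three elements with $\hl(y)=abde$, so its fourth element is $b$ or $e$. It is not $b$, because $u\nsim z$.
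\end{proof}

\begin{lemma}\label{l:tri}
If $u\sim v$, then $\lambda^{uv}=\lambda$. If $vuw$ is a triangle, then $\lambda^{uw}=\lambda^w$.
\end{lemma}

\begin{proof}
Let $w\in N(u)\cap B_1(v)$, possibly $w=v$. We show that $\widehat{\lambda^u}(z)=\hl(z)$ for $z\in B_1(w)$. This is clear if $z\in B_1(u)$. Otherwise take a square $upzq$; it suffices that $\hl$ balances it. If $w\in\{p,q\}$, this is Lemma~\ref{l:bal}. If not, the square lies in $B_1(w)$ by (I2), and $\hl$ is a chart there.
\end{proof}

\begin{lemma}\label{l:pivot}
Let $u\sim v$.
\begin{enumerate}[(a)]
\item If $u*p$ exists, its direction in $\lambda^u$ is the direction of $p$ in $\lambda$.
\item The components of $H(\lambda)$ and of $H(\lambda^u)$ form the same partition of $E$.
\end{enumerate}
In particular, if $G$ has a chart, then all its links have the same number of components.
\end{lemma}

\begin{proof}
Part (a) is immediate. Each edge $\lambda(u)+\hl(z)$ of $H(\lambda^u)$ is a sum of edges of $H(\lambda)$. It therefore meets every component of $H(\lambda)$ in an even number of elements, so it lies in one component. By Lemma~\ref{l:tri} the two charts can be interchanged, which gives (b). The components of the link correspond to the components of $H(\lambda)$ with more than one element.
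\end{proof}

\subsection{Continuation around squares}
Call a square \emph{flat} if continuation around it returns every chart to itself. By Lemma~\ref{l:tri}, this does not depend on the starting vertex or the orientation.

\begin{lemma}\label{l:same}
A square $vxzy$ with $\delta_v(x,y)<\infty$ is flat.
\end{lemma}

\begin{proof}
We use induction on $m=\delta_v(x,y)$, for all squares at once. Let $x=x_0,\dots,x_m=y$ be a geodesic in $\Lk(v)$. If $m=2$, then $x_1$ is adjacent to all four vertices of the square, and Lemma~\ref{l:tri} applies.

Let $m\ge3$. In a chart $\lambda$ at $v$, the direction of $x_i$ is $a_ia_{i+1}$, where $a_0\dots a_{m+1}$ is a path of $H(\lambda)$. Neither $a_0$ nor $a_1$ has a neighbor among $a_3,\dots,a_{m+1}$, since such an edge would shorten the geodesic. By Lemma~\ref{l:sq}(a), the vertices $x_0*x_2$ and $x_1*x_i$ for $3\le i\le m$ exist. The neighbors
\[
x_0,\quad x_0*x_2,\quad x_1*x_3,\quad\dots,\quad x_1*x_m
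\]
of $x_1$ have directions $a_0a_2,\ a_0a_3,\ a_3a_4,\dots,a_ma_{m+1}$ in $\lambda^{x_1}$. So $z'=x_1*y$ satisfies $\delta_{x_1}(x,z')\le m-1$.

By Lemma~\ref{l:sq}(b,d), the vertices $v,x,x_1,y,z,z'$ induce a prism with triangles $vxx_1$ and $yzz'$. Its squares $vx_1z'y$ and $x_1xzz'$ are flat by induction. By Lemma~\ref{l:tri}, its third square $vxzy$ is flat too.
\end{proof}

\begin{proposition}\label{p:flat}
If $G$ satisfies the cube condition, then all squares are flat.
\end{proposition}

\begin{proof}
Let $vxzy$ be a square and $\lambda$ a chart at $v$. We may assume $\delta_v(x,y)=\infty$. Put $Y=\lambda(y)$, and let $C$ be the component of $H(\lambda)$ containing $Y$. By Lemma~\ref{l:pivot}, $C$ remains a component under continuation. We must show that the charts $\alpha=\lambda^{xz}$ and $\beta=\lambda^{yz}$ coincide.

Both agree with $\hl$ on $x,y,z$. In both, the directions of $x$ and $y$ are $Y$ and $\lambda(x)$, so $\delta_z(x,y)=\infty$. Every $t\in N(z)$ therefore has $\delta_z(t,x)=\infty$ or $\delta_z(t,y)=\infty$. By symmetry assume the former, and let $s=x*_zt$. The square $zxst$ gives
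\begin{equation}\label{e:alpha}
\alpha(t)=\hl(x)+\hl(z)+\hl(s)=\hl(s)+Y.
\end{equation}
Thus $\hl(s)$ is the sum of $\lambda(x)$ and the direction of $t$ in $\alpha$, so it is disjoint from $C$. Since $v=x*_zy$, Lemma~\ref{l:sq}(d) shows that $s\in B_1(v)$ if and only if $t\in B_1(y)$.

\medskip\noindent
{\bf Case 1:} $s\in B_1(v)$. Then $\beta(t)=\lambda^y(t)=\hl(t)$. By Lemma~\ref{l:bal}, $\hl$ balances $zxst$, so $\hl(t)=\alpha(t)$.

\medskip\noindent
{\bf Case 2:} $d(v,s)=2$. Let $p$ be any common neighbor of $v$ and $s$. By \eqref{e:inc}, the direction of $p$ in $\lambda$ and the direction of $s$ in $\lambda^p$ are subsets of $\hl(s)$, hence disjoint from $C$. By Lemmas~\ref{l:sq}(a) and~\ref{l:pivot}, the vertices
\[
y_p=p*_vy\qquad\text{and}\qquad t_p=s*_py_p
\]
exist, $\delta_p(s,y_p)=\infty$, and $t_p$ is the neighbor of $s$ with direction $Y$ in $\lambda^{ps}$. Note that $y_x=z$ and $t_x=t$.

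We claim that $t_p=t_q$ for any two common neighbors $p,q$ of $v$ and $s$. If $\delta_v(p,q)<\infty$, then $\lambda^{ps}=\lambda^{qs}$ by Lemma~\ref{l:tri} or Lemma~\ref{l:same}, and the claim follows. Otherwise $p,q,y$ lie in three different components of $\Lk(v)$, so a cube contains $vp,vq,vy$. By Lemma~\ref{l:sq}(c), the next three vertices of this cube are $s,y_p,y_q$, and its last vertex equals both $t_p$ and $t_q$. This proves the claim.

Now choose a square $vpsq$. By the claim, $t\sim y_p,y_q$. By Lemma~\ref{l:sq}(d), $yy_pty_q$ is a square. Hence
\[
\beta(t)=\hl(y)+\hl(y_p)+\hl(y_q)=Y+\lambda(p)+\lambda(q)=Y+\hl(s),
\]
which is $\alpha(t)$ by \eqref{e:alpha}.
\end{proof}

\subsection{From charts to bases}
For $\omega\colon E\to\mathbb R$ and a finite $S\subseteq E$, put $\omega(S)=\sum_{e\in S}\omega(e)$. The next proof uses the standard device of removing peaks from a path; compare \cite{BC}.

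\begin{proposition}\label{p:global}
Suppose that $G$ satisfies the cube condition and $X(G)$ is simply connected. Every chart $\lambda$ at $v$ with $\lambda(v)=\emptyset$ extends to a map $\Lambda$ from $V(G)$ to finite subsets of $E$ such that:
\begin{enumerate}[(a)]
\item $\Lambda$ is injective, and $x\sim y$ if and only if $|\Lambda(x)+\Lambda(y)|=2$;
\item for $a\in\Lambda(x)+\Lambda(y)$ there is $x'\sim x$ with $a\in\Lambda(x)+\Lambda(x')\subseteq\Lambda(x)+\Lambda(y)$;
\item if $\omega(\lambda(x))=0$ for all $x\in N(v)$, then $\omega(\Lambda(x))=0$ for all vertices $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:tri}, Proposition~\ref{p:flat}, and simple connectivity, all walks from $v$ to $x$ continue $\lambda$ to the same chart $\lambda_x$. Put $\Lambda(x)=\lambda_x(x)$. By the definition of continuation, $\Lambda$ agrees with $\lambda_x$ on $B_1(x)$, and hence with $\widehat{\lambda_x}$ on $B_2(x)$. So its values around a square have the form $S,\ S+P,\ S+P+Q,\ S+Q$ with disjoint pairs $P,Q$. Consequently, any function $h(z)=\omega(\Lambda(z)+S_0)$ satisfies
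\begin{equation}\label{e:mod}
h(z')+h(z'')=h(p)+h(q)\qquad\text{for every square }z'pz''q.
\end{equation}
If $h$ vanishes on $B_1(x)$, then by (I1) it vanishes on $B_2(x)$. This gives (c).

Let $x\ne y$ and $D=\Lambda(x)+\Lambda(y)$. Choose a finite $F\subseteq E$ so large that
\[
W=\{z:\Lambda(z)+\Lambda(x)\subseteq F\}
\]
contains a walk from $x$ to $y$. A square with two opposite vertices in $W$ lies in $W$. Choose weights $\omega$ on $F$ with distinct absolute values as follows. The weights on $F\setminus D$ exceed $1$. If $D\neq\emptyset$, a prescribed element $a\in D$ has weight $-1$, and the other weights on $D$ are positive with sum less than $1$. The function $h(z)=\omega(\Lambda(z)+\Lambda(x))$ takes finitely many values $h_1<\dots<h_n$ on $W$, and different values at adjacent vertices. Give cost $i$ to a vertex with value $h_i$, and take a walk from $x$ to $y$ in $W$ of least total cost.

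Suppose that consecutive vertices $z',z,z''$ of this walk satisfy $h(z)>h(z'),h(z'')$. If $z'$ and $z''$ are equal or adjacent, the walk can be shortened. Otherwise (I1) and \eqref{e:mod} give a common neighbor $p\in W$ of $z',z''$ with $h(p)<h(z)$, which can replace $z$. Both are impossible. So once $h$ increases along the walk, it keeps increasing.

Since $h(y)\le0=h(x)$, the second vertex $x'$ of the walk has $h(x')<0$. Thus $D\ne\emptyset$, and the pair $\Lambda(x)+\Lambda(x')$ contains $a$ and lies in $D$. This proves injectivity and (b). If $|D|=2$, then $\Lambda(x')=\Lambda(y)$, so $y=x'\sim x$. This completes (a).
\end{proof}

\subsection{End of the proofs}\label{s:end}

\begin{lemma}\label{l:lpc}
Let $G$ satisfy (I1), (I2), and the local positioning condition. Suppose that $G$ has no propeller and that some link is a line graph. Then $G$ is admissible and satisfies the cube condition.
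\end{lemma}

\begin{proof}
A half open book has the form of Lemma~\ref{l:sq}(d) with $p\sim q$. The distances from $u*p$ to the consecutive vertices $v,u,u*q,q$ of a square are then $2,1,2,2$, which is excluded. So $G$ is admissible and has charts at all vertices.

Let $x,y,w$ lie in different components of $\Lk(v)$, and put $a=x*y$, $b=y*w$, $c=x*w$. These three vertices are pairwise at distance $2$ by Lemma~\ref{l:sq}(d). By Lemma~\ref{l:pivot}, $\delta_x(a,c)=\infty$, so $s=a*_xc$ exists. The local positioning condition for $x$ and the square $vybw$ gives $d(x,b)=3$. For $b$ and the square $xasc$ it then gives $d(b,s)=1$. Thus $v,x,y,w,a,b,c,s$ form a cube.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
If (i) holds, then the deck group is as in (ii), by Lemma~\ref{l:cover}. Conversely, let $G$ be a quotient of a basis graph $\tG$ as in (ii). The quotient map is bijective on neighborhoods, and closed walks of length at most $4$ lift to closed walks. So it extends to a covering $X(\tG)\to X(G)$, which is universal. Thus (i) and (ii) are equivalent.

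Basis graphs satisfy (iii) by Subsection~\ref{s:known} and Lemma~\ref{l:lpc}. So (i) implies (iii), by Lemma~\ref{l:cover}.

Assume (iii). By Lemma~\ref{l:cover} we may suppose that $X(G)$ is simply connected. Let $v$ be any vertex. Lemma~\ref{l:link} gives a chart $\lambda$ at $v$ with $\lambda(v)=\emptyset$ and $H(\lambda)$ bipartite. Let $B$ be one side of $H(\lambda)$, let $\Lambda$ be given by Proposition~\ref{p:global}, and put $B_x=B\Delta\Lambda(x)$. Part (c), with $\omega=1$ on $B$ and $\omega=-1$ elsewhere, gives $|B_x\setminus B|=|B\setminus B_x|$. So for $x\sim x'$, the set $B_{x'}$ arises from $B_x$ by removing one element and adding another. By (b), the sets $B_x$ are the bases of a matroid, and by (a), its basis graph is $G$.

Finally, apply (c) to the indicator function of an isolated vertex of $H(\lambda)$. This shows that such a vertex lies in no $\Lambda(x)$ and can be discarded. If $v$ has finite degree, finitely many elements remain.
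\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:two}]
By Subsection~\ref{s:known}, (i) implies (ii). The $2$--intervals starting at $v$ are determined by $B_2(v)$, and every propeller or half open book lies in a ball of radius $2$. So (ii) implies (iii). Under (iii), Lemmas~\ref{l:link} and~\ref{l:pivot} show that every link has at most two components. The cube condition is then vacuous, and Theorem~\ref{t:main} gives (i).
\end{proof}

\begin{remark}\label{r:compare}
The interval and local positioning conditions exclude propellers and half open books \cite[Lemma~2.1]{CCO}. By Lemmas~\ref{l:link} and~\ref{l:lpc}, they imply Theorem~\ref{t:main}(iii). The converse fails for the Clebsch graph, the antipodal quotient of the $5$--cube. It satisfies (ii), but it has diameter $2$, whereas the local positioning condition would produce two vertices at distance $3$, as in the proof of Lemma~\ref{l:lpc}.
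\end{remark}

\section{Proof of Theorem \ref{t:maurer}}\label{s:maurer}

In this section $G$ satisfies the interval condition, and each $\Lk(v)$ is the line graph of a connected bipartite graph $H_v$. In particular, there are no propellers. We identify the neighbors of $v$ with the edges of $H_v$.

\begin{lemma}\label{l:facts}
\begin{enumerate}[(a)]
\item An induced path $x_0x_1x_2x_3$ of $\Lk(v)$ is a geodesic if and only if each of the pairs $x_0,x_2$ and $x_1,x_3$ has only one common neighbor in $\Lk(v)$. On a geodesic $x_0\dots x_m$ of $\Lk(v)$ with $m\ge3$, all $x_i*x_j$ with $|i-j|\ge2$ exist.
\item If two distinct vertices outside $B_1(v)$ are adjacent to both ends of an edge of $\Lk(v)$, they are adjacent.
\item Let $u,u',p\in N(v)$ with $u\sim u'$ and $\delta_v(u,p)\ge3$, and let $u'*p$ exist. Then $u$ and $u'*p$ are non-adjacent and have at most one common neighbor in $\Lk(u')$.
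\end{enumerate}
\end{lemma}

\begin{proof}
(a) Write $x_i=a_ia_{i+1}$. Since $H_v$ is bipartite, both conditions say that neither $a_0a_3$ nor $a_1a_4$ is an edge. The second assertion follows by Lemma~\ref{l:sq}(a).

(b) Otherwise these two vertices and $v$ are the tips of a propeller.

(c) By Lemma~\ref{l:sq}(b), $u\nsim u'*p$. A common neighbor $g$ of $u,u',u'*p$ lies outside $B_1(v)$, because $g\sim v$ would imply $g\sim p$. Two such vertices would be adjacent by (b). With $u'$, they would form a triangle of common neighbors of $u$ and $u'*p$, contrary to the interval condition.
\end{proof}

Consider the following property, which excludes only half open books of one special kind:
\begin{enumerate}
\item[(P)] for every $v$ and every geodesic $x_0x_1x_2x_3$ of $\Lk(v)$, we have $x_0*x_3\sim x_0*x_2$.
\end{enumerate}
Theorem~\ref{t:maurer} follows from Theorem~\ref{t:two} and the next two propositions.

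\begin{proposition}
If no $H_v$ contains an induced $E_6$, then (P) holds.
\end{proposition}

\begin{proof}
Let $r_{-1}p_0p_1r_1$ be a geodesic of $\Lk(r_0)$. Put $p_2=r_1*_{r_0}p_0$ and $p_3=r_{-1}*_{r_0}p_1$. By Lemmas~\ref{l:sq}(b) and~\ref{l:facts}(b), $p_0,p_1,p_2,p_3$ are distinct and pairwise adjacent. We read their indices modulo $4$.

By Lemma~\ref{l:facts}(c), $p_2$ is the only common neighbor of $r_1,p_3$ in $\Lk(p_1)$. So $r_2=r_1*_{p_1}p_3$ exists, and by Lemma~\ref{l:sq}(b), $r_0p_1p_2r_2$ is an induced path of $\Lk(r_1)$. In this link, a common neighbor of $p_1,r_2$ is adjacent to $p_3$, so it is $p_2$. A common neighbor of $r_0,p_2$ is adjacent to $p_0$, so it is $p_1$. By Lemma~\ref{l:facts}(a), the path is a geodesic. Moreover, $r_2*_{r_1}p_1=p_3$ and $r_0*_{r_1}p_2=p_0$. Thus we recover the initial situation with all indices shifted by one.

Repeating this in both directions gives vertices $r_i$, $i\in\mathbb Z$, such that $r_{i-1}p_ip_{i+1}r_{i+1}$ is a geodesic of $\Lk(r_i)$ and $r_ip_ip_{i+2}r_{i+1}$ is a square. If $r_2=r_{-2}$, this vertex is $r_{-1}*_{r_0}r_1$ by Lemma~\ref{l:sq}(c). It is adjacent to $p_3$, as (P) requires.

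Suppose that $r_2\ne r_{-2}$. Three vertices of a square determine the fourth, so $r_i\ne r_{i+4}$ for all $i$. Then $r_i\sim r_{i+4}$, since otherwise $r_i,r_{i+4},p_{i+2}$ are the tips of a propeller with shaft $p_ip_{i+1}$. In $H_{r_0}$, the edges $r_{-1},p_0,p_1,r_1$ form an induced path $a_0\dots a_4$, and $r_4=a_2b$ for a new vertex $b$. These six vertices do not induce $E_6$, so $b$ is adjacent to $a_0$ or $a_4$. By symmetry, let $g=ba_4$ be an edge.

Then $r_1p_1r_4g$ is a square and $r_5\sim r_1,r_4,p_1$, so $r_5\sim g$ by (I2). As $a_1a_4$ is not an edge, $h=p_0*_{r_0}g$ exists, and $h\sim r_4$. Now look at $H_{r_4}$. The edges $r_3,p_0,p_1,r_5$ form an induced path $a'_0\dots a'_4$, and $r_0=a'_2b'$. The edge $g$ meets $r_0$ and $r_5$ but not $p_1$, so $g=b'a'_4$. The edge $h$ meets $p_0$ and $g$ but not $r_0$, so $h=a'_1a'_4$. This is a chord of an induced path, a contradiction.
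\end{proof}

\begin{proposition}\label{p:reduce}
If (P) holds, then $G$ has no half open book.
\end{proposition}

\begin{proof}
Call $(v;u;p,q)$ \emph{open} if $u,p,q\in N(v)$, $p\sim q$, and $u*p$, $u*q$ exist and are non-adjacent. Every half open book gives an open quadruple. Choose one of least \emph{size} $\delta_v(u,p)+\delta_v(u,q)$, with $m=\delta_v(u,q)\le\delta_v(u,p)\le m+1$. The size is at least $4$, and (P) excludes size $5$.

\medskip\noindent
{\bf Case 1:} the size is $4$. Write $p=ab$ and $q=ac$ in $H_v$. By Lemma~\ref{l:facts}(b), $u,p,q$ have no common neighbor in $\Lk(v)$, so $a$ is adjacent to no end of $u$. Hence $b$ and $c$ are adjacent to the same end $d$ of $u$. Put $p'=bd$ and $q'=cd$.

If $z=q*p'$ exists, it is adjacent to $p,q,p',q'$. By Lemma~\ref{l:facts}(b), it is also adjacent to $u*p$ and $u*q$. Then (I2) for the square $u,q',z,u*p$ gives $u*q\sim u*p$, a contradiction.

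So $q*p'$ does not exist, and $v$ is the only common neighbor of $p',q$ in $\Lk(p)$. By Lemma~\ref{l:sq}(b), $p'$ is the only common neighbor of $u*p$ and $v$ there. Thus $u*p,\,p',\,v,\,q$ is a geodesic of $\Lk(p)$. By (P), the vertex $y=(u*p)*_pq$ is adjacent to $(u*p)*_pv=u$. Since $y\sim q$ and $y\notin B_1(v)$, we get $y=u*q$. So $u*q\sim u*p$, again a contradiction.

\medskip
From now on $m\ge3$. Let $u=x_0,x_1,\dots,x_m=q$ be any geodesic of $\Lk(v)$, and put $u'=x_1$. By Lemmas~\ref{l:sq}(a) and~\ref{l:facts}(a,c), the vertices $u'*q$, $u'*p$, and $y=u*_{u'}(u'*p)$ exist. We claim that
\begin{equation}\label{e:y}
u'*p\sim u'*q,\qquad u*q=u*_{u'}(u'*q),\qquad y\sim u*q.
\end{equation}
The proof uses only that no quadruple of size less than $2m$ is open. Applied to $(v;u';p,q)$ and $(v;q;u,u')$, this gives the first two statements. Applied to $(v;u';x_i,x_{i+1})$ for $3\le i<m$, and combined with Lemma~\ref{l:facts}(b), it shows that $x_0,\,x_0*x_2,\,x_1*x_3,\dots,x_1*x_m$ is a walk of length $m-1$ in $\Lk(u')$. So $(u';u;u'*p,u'*q)$ has size less than $2m$, which gives the third statement. In particular, $y\ne u*p$.

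\medskip\noindent
{\bf Case 2:} $\delta_v(u,p)=m+1$. Then $x_0,\dots,x_m,p$ is a geodesic, so \eqref{e:y} also holds with $(u,u')$ and $(p,q)$ interchanged. Hence $y'=p*_q(u*q)$ is adjacent to $u'*p$. By \eqref{e:y} and Lemma~\ref{l:sq}(b) at $u'$ and at $q$, both $y$ and $y'$ complete the path $u*q,\,u'*q,\,u'*p$ to a square. So $y=y'$ is a common neighbor of $u,p$ other than $v$. By Lemma~\ref{l:sq}(c), $y=u*p$, a contradiction.

\medskip\noindent
{\bf Case 3:} $\delta_v(u,p)=m$. If $u*p\sim u'*p$, then $y=u*p$. So $(v;p;u,u')$ is open. By minimality $\delta_v(u',p)=m$, and this quadruple also has least size. Since the geodesic was arbitrary, we have shown the following for every open quadruple $(v;u;p,q)$ of least size:
\begin{equation}\label{e:no}
\text{no neighbor of $u$ in $\Lk(v)$ is at $\delta_v$--distance $m-1$ from both $p$ and $q$.}
\end{equation}
Write $p=ab$ and $q=ac$, and let $d$ be the common end of $u$ and $u'$. By \eqref{e:no}, the distance in $H_v$ from $a$ to either end of $u$ is at least $m$. Hence $c$ is at distance $m-1$ from $d$, and $b$ is at distance $m-1$ from an end of $u$. Since $H_v$ is bipartite, this end is $d$ as well. The first edge of a shortest path from $b$ to $d$ is a neighbor of $p$ at $\delta_v$--distance $m-1$ from both $u$ and $u'$. This contradicts \eqref{e:no} for $(v;p;u,u')$.
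\end{proof}

\section{Examples and extensions}\label{s:ex}

\subsection{Optimality of the radius}
The octahedron $O$ is the basis graph of $U_{2,4}$, so the Cartesian power $O^3$ is the basis graph of $U_{2,4}\oplus U_{2,4}\oplus U_{2,4}$. We twist its antipodal quotient.

\begin{proposition}\label{p:108}
There is a graph $G$ on $108$ vertices such that $X(G)$ is simply connected, every ball of radius $2$ is isomorphic to a ball of radius $2$ of $O^3$, and the cube condition fails.
\end{proposition}

\begin{proof}
For $\varphi\colon\{0,1,2\}^3\to\mathbb Z_2$, let $G_\varphi$ have the vertex set
\[
\{(i,\alpha)\in\{0,1,2\}^3\times\mathbb Z_2^3:\ \alpha_1+\alpha_2+\alpha_3=\varphi(i)\}.
\]
Join $(i,\alpha)$ and $(j,\beta)$ by an edge of \emph{type} $r$ if $i$ and $j$ differ exactly in coordinate $r$ and $\alpha_r=\beta_r$. The edges of each type form disjoint octahedra. Two edges of different types at a vertex lie in a square whose opposite edges have equal types. Take $G=G_\varphi$ with $\varphi(j)=\chi(j_1)\chi(j_2)\chi(j_3)$, where $\chi$ is the indicator function of $0$.

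\smallskip\noindent\emph{Balls.}
Label the vertices of $O$ by $\{0,1,2\}\times\mathbb Z_2$, so that antipodes share the first coordinate. The map
\[
(i,\varepsilon)\mapsto\bigl(i,(\varepsilon_2+\varepsilon_3,\ \varepsilon_1+\varepsilon_3,\ \varepsilon_1+\varepsilon_2)\bigr)
\]
identifies $G_0$ with the antipodal quotient of $O^3$. Antipodes of $O^3$ are at distance $6$, so $G_0$ has the same balls of radius $2$ as $O^3$.

The ball of radius $2$ around $(i,\alpha)$ lies over the set $S$ of those $j$ that agree with $i$ in some coordinate. On $S$ we have $\prod_r(\chi(j_r)+\chi(i_r))=0$. Expanding this product gives $\varphi=\psi_1+\psi_2+\psi_3$ on $S$, where $\psi_r$ does not depend on $j_r$. The map $(j,\beta)\mapsto(j,\beta+\psi(j))$ is then an isomorphism between the parts of $G$ and $G_0$ over $S$. So the balls of $G$ are as claimed.

\smallskip\noindent\emph{The cube condition.}
Let $v$ lie over $(0,0,0)$, with neighbors $x,y,w$ over $(1,0,0)$, $(0,1,0)$, $(0,0,1)$. They lie in different components of $\Lk(v)$. By Lemma~\ref{l:sq}(c), a cube containing $vx,vy,vw$ would have one vertex over each point of $\{0,1\}^3$. Add the defining equations of these eight vertices. The terms on the left cancel in pairs along the twelve edges, while the right sides sum to $1$. So there is no such cube.

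\smallskip\noindent\emph{Simple connectivity.}
Lift $v,x,y,w$ and the edge types to the $1$--skeleton $\tG$ of the universal cover. The edges of each type still form disjoint octahedra. There are $6^3=216$ sequences $w=w_0,w_1,w_2,w_3$ in which $w_{r-1}$ and $w_r$ lie in the same octahedron of type $r$. Using squares, the edges of any walk can be sorted by type, so every vertex of $\tG$ ends such a sequence.

Put $a=x*y$, $s=a*_x(x*w)$, and $s'=a*_y(y*w)$. Then $s\ne s'$, since otherwise we get a cube. Both $s$ and $s'$ are reached from $w$ by edges of types $1$ and $2$, and both are joined to $a$ by an edge of type $3$. So $s$ ends one sequence with $w_2=s$ and another with $w_2=s'$. Thus $\tG$ has fewer than $216=2\cdot108$ vertices, and the cover is trivial.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:radius}]
Theorem~\ref{t:two} gives $r(1),r(2)\le2$. Theorem~\ref{t:main} gives $r(k)\le3$, since its condition (iii) can be read off the balls of radius $3$.

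For the lower bounds, note that taking the Cartesian product with $K_2$ adds one component to each link. It preserves simple connectivity, and also the property that all balls of a given radius occur in basis graphs. The triangular grid is simply connected, and its links are $6$--cycles, like the link of a spanning star in the basis graph of $M(K_4)$. Both the grid and its product with $K_2$ violate the interval condition, so $r(1),r(2)\ge2$. For $k\ge3$, the product of the graph of Proposition~\ref{p:108} with $k-3$ copies of $K_2$ violates the cube condition, so $r(k)\ge3$.
\end{proof}

\subsection{Independence of the conditions}
None of the four requirements in Theorem~\ref{t:main}(iii) follows from the other three. By Lemma~\ref{l:cover}, this remains so when $X(G)$ is simply connected. For the interval and cube conditions, take the triangular grid and the graph of Proposition~\ref{p:108}.

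For propellers, take the cone over the Clebsch graph. Its $2$--intervals are pyramids and its links are connected. Every triangle contains the apex, so there is no half open book. Every edge at the apex is the shaft of a propeller.

For half open books, take the pairs $(i,A)$, where $i\in\{1,2,3\}$ and $A$ is a $3$--subset of $\{1,\dots,6\}$. For $i\ne j$, join $(i,A)$ to $(j,A)$ and $(j,\bar A)$, where $\bar A$ is the complement. In layer $1$, join $A$ and $B$ if $|A\cap B|=2$. In layers $2$ and $3$, join distinct $A$ and $B$ if both or neither contain $6$. Within a layer, $A$ is thus adjacent to exactly one set from each complementary pair other than its own.

Vertices $(i,A)$ and $(j,B)$ with $i\ne j$ and $B\ne A,\bar A$ have exactly two common neighbors, which are non-adjacent. All other $2$--intervals are octahedra. Each link is the line graph of $K_{2,2}\sqcup K_{3,3}$ or of $K_{2,2}\sqcup K_{1,9}$. So there is no propeller and the cube condition is vacuous. However, the sets $126$, $136$, $246$ in layers $1$ and $2$ induce a half open book. This also shows that Theorem~\ref{t:maurer} fails for links with two components.

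\begin{remark}
For connected links, Proposition~\ref{p:reduce} and Theorem~\ref{t:two} reduce Maurer's Conjecture~3 to property (P). Whether (P) can fail in the presence of an induced $E_6$ is left open.
\end{remark}

\subsection{Extension to even $\Delta$--matroids}
An \emph{even $\Delta$--matroid} is a nonempty family of sets, with pairwise symmetric differences of finite even size, that has the following property. For members $A,B$ and $a\in A\Delta B$, there is $b\in A\Delta B$, $b\neq a$, such that $A\Delta\{a,b\}$ is a member. Its basis graph is defined as before. Condition (IC4) of \cite{Che} requires every $2$--interval to contain a square and to be an induced subgraph of $K_{2,2,2,2}$.

\begin{theorem}
Theorems~\ref{t:two} and~\ref{t:main} hold for basis graphs of even $\Delta$--matroids, with the interval condition replaced by (IC4) together with the requirement that one link is a line graph.
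\end{theorem}

\begin{proof}
Basis graphs of finite even $\Delta$--matroids satisfy (IC4) and the positioning condition \cite{Che}, and their triangle-square complexes are simply connected \cite{Wen,DK}. As in Subsection~\ref{s:known}, these properties pass to the infinite case, and all links are line graphs. Since (IC4) implies (I1) and (I2), Lemma~\ref{l:lpc} shows that the local conditions are necessary.

Conversely, the local conditions say that $G$ is admissible and has a chart. The cube condition is either assumed or, by Lemma~\ref{l:pivot}, vacuous. Apply Proposition~\ref{p:global} to the universal cover. By (a) and (b), the sets $\Lambda(x)$ form an even $\Delta$--matroid whose basis graph is the $1$--skeleton of that cover. The remaining arguments of Subsection~\ref{s:end} are unchanged.
\end{proof}

This strengthens \cite[Theorem~6]{CCO} in the same way as Theorems~\ref{t:two} and~\ref{t:main} strengthen the matroid case.

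\end{document}
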